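\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\n}{2\times 10^8}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\any}{\mathord{*}}

\title{A short proof of P\'osa's Conjecture\\ for graphs of order at least $\n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
P\'osa's Conjecture, from 1962, says that minimum degree $\frac23n$ forces the square of a hamiltonian cycle in a graph of order $n$. Koml\'os, S\'ark\"ozy and Szemer\'edi confirmed it for very large $n$. Building on three papers of Fan and Kierstead, Ch\^au, DeBiasio and Kierstead confirmed it for $n\ge\n$. We give a short proof of the latter result that assumes nothing from these papers. The only graph theory quoted consists of three classical theorems of Dirac, Ore and Hall.
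\end{abstract}

\section{Introduction}

A \emph{square path} in a graph is a sequence of distinct vertices in which any two that are at most two places apart are adjacent. A \emph{square cycle} is a cyclic sequence with the same property. The following problem dates from 1962 (see \cite{E}).

\begin{conjecture}[P\'osa]
If $\delta(G)\ge\frac23|G|$, then $G$ has a hamiltonian square cycle.
\end{conjecture}

Fan and Kierstead proved an approximate version \cite{FK1} and the version for paths \cite{FK2}. In a third paper they reduced the conjecture to finding one long square cycle.

\begin{thm}[Fan and Kierstead \cite{FK3}]\label{thm:FK}
If $\delta(G)\ge\frac23|G|$ and some square cycle of $G$ has more than $\frac23|G|$ vertices, then $G$ has a hamiltonian square cycle.
\end{thm}

Koml\'os, S\'ark\"ozy and Szemer\'edi \cite{KSS} settled the conjecture for very large graphs by means of the Regularity and Blow-up Lemmas, treating extremal and non-extremal graphs separately. Proofs without regularity were found by Levitt, S\'ark\"ozy and Szemer\'edi \cite{LSS} and, under an Ore-type condition, by DeBiasio, Faizullah and Khan \cite{DFK}.

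The explicit bound $\n$ is due to Ch\^au, DeBiasio and Kierstead \cite{CDK}, and theirs is the work closest to this paper. They construct a square cycle on more than $\frac23|G|$ vertices, using the path theorem of \cite{FK2} and two lemmas on optimal paths from \cite{FK1,FK2}. They then apply Theorem~\ref{thm:FK}.

We keep their outline and their bound, but simplify the construction and remove the dependence on \cite{FK1,FK2,FK3}. There are two main changes. First, we define extremal graphs by a \emph{pair} of sets with few edges between them, as is done for hamiltonian cycles in \cite{KLS}. The connecting and reservoir lemmas then have very short proofs, while the extremal case gains only one easy subcase. Second, in both cases we construct a square cycle through $\frac{60}{61}$ of the vertices. For a cycle this long, the conclusion of Theorem~\ref{thm:FK} can be reached directly by a few exchanges.

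\subsubsection*{Notation}

We write $|H|$ for the number of vertices of $H$, $\|v,A\|$ for the number of neighbors of $v$ in $A$, and $N(a,b)$ for $N(a)\cap N(b)$. A vertex $v$ \emph{misses} $u$ if $uv$ is not an edge; in particular, $v$ misses itself. A \emph{segment} of a square path or cycle is a sequence of distinct consecutive vertices on it. Besides Hall's Theorem, we quote the following two facts.

\begin{thm}[Dirac \cite{D}]\label{thm:Dirac}
Every $2$-connected graph $H$ has a cycle of length at least $\min(2\delta(H),|H|)$.
\end{thm}

\begin{thm}[Ore \cite{O}]\label{thm:Ore}
If $\delta(H)>\frac12|H|$, then any two vertices of $H$ are the ends of a hamiltonian path.
\end{thm}

\section{Main theorem and proof strategy}

Our goal is the theorem of \cite{CDK}.

\begin{thm}\label{thm:main}
Every graph $G$ on $n\ge\n$ vertices with $\delta(G)\ge\frac23n$ has a hamiltonian square cycle.
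\end{thm}

Fix such a graph $G=(V,E)$ for the rest of the paper, and set
\[
k:=\floor{n/3},\qquad m:=\floor{n/2400}\le k/800 .
\]
The degree condition says that \emph{every vertex misses at most $k$ vertices}.

\begin{defn}
A pair $(A,B)$ of subsets of $V$, not necessarily disjoint, is \emph{rich} if one of the two sets contains $m$ vertices that each have at least $m$ neighbors in the other. The graph $G$ is \emph{extreme} if some pair $(A,B)$ with $|A|,|B|\ge k-m$ is not rich.
\end{defn}

Theorem~\ref{thm:main} is immediate from the next three statements.

\begin{thm}[Extremal Case]\label{thm:ex}
If $G$ is extreme, then it has a square cycle on at least $\frac{60}{61}n$ vertices.
\end{thm}

\begin{thm}[Non-extremal Case]\label{thm:nex}
If $G$ is not extreme, then it has a square cycle on at least $\frac{60}{61}n$ vertices.
\end{thm}

\begin{lem}[Completion Lemma]\label{lem:complete}
If $G$ has a square cycle on at least $\frac{60}{61}n$ vertices, then it has a hamiltonian square cycle.
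\end{lem}

The two theorems are proved in Sections~\ref{sec:ex} and~\ref{sec:nex}, respectively. The lemma is a special case of Theorem~\ref{thm:FK}; we prove it from scratch in the remainder of this section.

\subsection{Optimal paths}

An \emph{$i$-chord} of a square path or cycle is an edge joining two of its vertices that are $i$ places apart. Following Fan and Kierstead, we call a square path (cycle) \emph{optimal} if it is as long as possible, subject to this has the most $3$-chords, and subject to both has the most $4$-chords.

Throughout this subsection $P$ is an optimal square path, or an optimal square cycle with at least nine vertices, in an arbitrary graph, and $v$ is a vertex outside $P$. On each segment of $P$, the vertex $v$ \emph{reads} a binary word, with $1$ for a neighbor and $0$ for a non-neighbor. The \emph{weight} of a word is its number of ones minus twice its number of zeros.

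Corollary~\ref{cor:weight} below is due to Fan and Kierstead \cite{FK1,FK2}. We derive it from a lemma whose first part is needed again later.

\begin{lem}\label{lem:twist}
The following hold for all $j\ge0$.
\begin{enumerate}
\item[\textup{(a)}] If $v$ reads $111(011)^j$ on a segment $u_0\dots u_{3j+2}$, then
\[
W_j:=u_0u_1vu_2\,(u_4u_3u_5)(u_7u_6u_8)\cdots(u_{3j+1}u_{3j}u_{3j+2})
\]
is a square path. Here $W_0=u_0u_1vu_2$.
\item[\textup{(b)}] There is no segment on which $v$ reads $111(011)^j1$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is immediate for $j\le1$. Part (b) holds for $j=0$, since a vertex reading $1111$ could be inserted in the middle of that segment. Now let $j\ge1$ and assume (a) up to $j$. We prove (b) for $j$ and (a) for $j+1$.

Let $u_0\dots u_{3j+3}$ be a segment on which the word of $v$ begins with $111(011)^j$. For $1\le i\le j$ the vertex $u_{3i}$ misses $u_{3i+3}$, as otherwise replacing $u_0\dots u_{3i+2}$ by $W_i$ would lengthen $P$. Put $u:=u_{3j}$. Replacing $u$ by $v$ gives a square path (cycle) $P'$ as long as $P$. If $j\ge2$, then $P$ has no $3$-chord at $u$. If $j=1$, then the only possible one is $uu_0$, while $vu_0$ is a $3$-chord of $P'$. By optimality, in either case $P$ and $P'$ have equally many $3$-chords and $v$ misses $u_{3j+3}$; moreover, $uu_0$ is an edge if $j=1$. This proves (b).

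Suppose the word of $v$ continues to $111(011)^{j+1}$. For $W_{j+1}$ to be a square path we need only the edge $uu_{3j+4}$; assume that it is absent. Since $vu_{3j+4}$ is an edge and $P'$ has no more $4$-chords than $P$, there is a vertex $u_{3j-4}$, four places before $u$, that is adjacent to $u$ but not to $v$. The word of $v$ rules this out if $j\ge2$. So $j=1$ and $u$ reads $1111$ on $u_{-1}u_0u_1u_2$. Then $u$ can be inserted into $P'$, a contradiction.
\end{proof}

\begin{cor}\label{cor:weight}
On every segment $Q$ of $P$, the word of $v$ has weight at most $3$. Equivalently, $v$ misses at least $\frac13|Q|-1$ vertices of $Q$.
\end{cor}

\begin{proof}
Write the word as $1^{r_0}01^{r_1}0\cdots01^{r_t}$, where $0\le r_i\le3$. Its weight is $2+\sum_i(r_i-2)$. If this exceeds $3$, then two of the $r_i$ equal $3$ and all those between them equal $2$. This contradicts Lemma~\ref{lem:twist}(b).
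\end{proof}

\subsection{Completing a long cycle}

\begin{proof}[Proof of Lemma~\ref{lem:complete}]
Let $C$ be an optimal square cycle, $H:=G-C$ and $h:=|H|$. Then $|C|\ge60h$. Suppose $h\ge1$. For $v\in H$, let $\omega(v):=3\|v,C\|-2|C|$ be the weight of the word of $v$ on the whole of $C$. Deleting one zero and applying Corollary~\ref{cor:weight} shows that $\omega(v)\le1$. Together with the degree condition, this gives
\begin{equation}\label{eq:omega}
3-h\le 2h-3\|v,H\|\le\omega(v)\le1 .
\end{equation}
Hence $h\ge2$ and $\delta(H)\ge\frac{2h-1}3$. We shall contradict the choice of $C$ by replacing a segment with a longer square path. For example, if $\any$ denotes an arbitrary digit, then for every edge $xy$ of $H$,
\begin{equation}\label{eq:swap}
\text{there is no segment on which $x$ reads $11\any1\any$ and $y$ reads $\any1\any11$,}
\end{equation}
because its middle vertex could be replaced by $xy$.

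\medskip\noindent\textbf{Case 1:} $h=2$. Then $H$ is an edge $xy$, and $\omega(x)=\omega(y)=1$. Neither vertex reads $00$ or $010$ anywhere, since these words have weight at most $-3$ and the rest of $C$ contributes at most $3$. So in each of the two cyclic words, one run of ones has length three and all the others have length two. By \eqref{eq:swap}, no vertex of $C$ is missed by both $x$ and $y$.

Write $C=u_0u_1\dots$ so that $x$ reads $111(011)^t0$. On the segment where $y$ reads $01110$, the vertex $x$ must read $10111$, $11101$ or $11011$. In the first case insert $yx$ after the third vertex of the segment. The second case is symmetric. In the last case the middle vertex is $u_{3j+3}$ for some $j\ge0$, so $y$ is adjacent to $u_{3j+2}$, $u_{3j+3}$ and $u_{3j+4}$. Let $W_j$ be the path of Lemma~\ref{lem:twist}(a) for $v=x$. Its penultimate vertex is either $x$ or a vertex of $C$ missed by $x$, and so is also adjacent to $y$. Thus we can replace $u_0\dots u_{3j+2}$ by $W_jy$.

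\medskip\noindent\textbf{Case 2:} $h\ge3$. Now $\delta(H)>\frac h2$, so $H$ has a triangle $xyz$. If $v\in H$ reads words of weight at most $-4$ on $t\ge1$ disjoint segments, then $\omega(v)\le-4t+3t$ by Corollary~\ref{cor:weight}, and so $t\le h-3$ by \eqref{eq:omega}. Since $C$ contains $3h$ disjoint segments of order $20$, one of them, say $Q$, carries no such word for any of $x,y,z$. In particular,
\begin{equation}\label{eq:forbid}
\text{none of $x,y,z$ reads $00$, $01010$ or $01011010$ within $Q$.}
\end{equation}

\begin{claim}\label{cl:zero}
Each of the six middle vertices of $Q$ is missed by at most one of $x,y,z$.
\end{claim}

\begin{proof}
Suppose that $x$ and $y$ both miss one of these vertices. By \eqref{eq:forbid}, on the five vertices centered there each of $x,y$ reads $11010$, $01011$ or $11011$. By \eqref{eq:swap}, both read $11010$, after reversing $C$ if necessary. By \eqref{eq:forbid}, both words continue to $1101011$. Call this segment $u_{-3}\dots u_3$. As $u_0$ is next to a middle vertex, $u_{-6}\dots u_6$ lies in $Q$. The word $1101011$ is symmetric, so up to reversal there are three possibilities for the word of $z$ on $u_{-1}u_0u_1$.

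If it is $\any11$, replace $u_{-3}\dots u_1$ by $u_{-3}u_{-2}\,xyz\,u_0u_1$.

If it is $010$, then $z\in N(u_2,u_3)$ by \eqref{eq:forbid}. Replace $u_{-3}\dots u_3$ by $u_{-3}u_{-2}\,xy\,u_0\,z\,u_2u_3$.

If it is $101$, then by \eqref{eq:forbid} and symmetry we may assume $zu_2\in E$. If $x$ and $y$ both missed $u_4$, then by \eqref{eq:forbid} both would read $11011$ on $u_2\dots u_6$, contrary to \eqref{eq:swap}. So, say, $yu_4\in E$. Replace $u_1\dots u_4$ by $u_1u_2\,zxy\,u_3u_4$.

Each of these replacements lengthens $C$.
\end{proof}

Label each of the six middle vertices with one of $x,y,z$, so that it is adjacent to the other two and consecutive labels differ. This is possible: by Claim~\ref{cl:zero} each vertex has at most one forced label, consecutive forced labels differ because $00$ does not occur, and the remaining labels can be chosen greedily. Since $1111$ does not occur, any four consecutive labels include all three letters.

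After renaming $x,y,z$, the labels contain the pattern $xyzx$ or the pattern $xyxzx$. Indeed, if two labels three places apart agree, we have the former. Otherwise, two of the first four labels agree and are two places apart, which gives $xyx$. The next label must be $z$, and the one after that is neither $z$ nor $y$.

Let $ab$ be the first two and $cd$ the last two vertices of the pattern. Then $ab\,zxy\,cd$ is a square path on seven vertices, and it replaces a segment on at most five.
\end{proof}

\section{Non-extremal case}\label{sec:nex}

We set aside a small reservoir, cover most other vertices with at most $17$ square paths, and join these paths through the reservoir. This scheme goes back to \cite{FK1}. From \cite{CDK} we take the shapes of the connecting paths, and the idea of testing the reservoir only on sets defined by five vertices.

For vertices $a,b,c,d,x$, not necessarily distinct, put $X(ab,cd):=N(a,b)\cap(N(c)\cup N(d))$, and call
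\[
\bigl(X(ab,cd),\,X(cd,ab)\bigr)\quad\text{and}\quad\bigl(X(ab,cd)\cap N(x),\,X(ab,cd)\cap N(x)\bigr)
\]
\emph{test pairs}. There are at most $2n^5$ of them. Taking $cd=ab$ shows that $(N(a,b),N(a,b))$ is a test pair.

\begin{defn}[Reservoir]
A \emph{reservoir} is a set $R\subseteq V$ with $|R|\le\frac n{199}$ such that, for every rich test pair $(A,B)$ and every set $L$ of at most $120$ vertices, $R\setminus L$ contains adjacent vertices $u\in A$ and $v\in B$.
\end{defn}

\begin{lem}[Connecting Lemma]\label{lem:connect}
Suppose $G$ is not extreme, $R$ is a reservoir and $|L|\le112$. For any disjoint ordered edges $ab,cd$ of $G-R$, there is a square path $abQcd$ such that $Q$ consists of at most seven vertices of $R\setminus L$.
\end{lem}

\begin{proof}
We choose all new vertices from $R\setminus L$, avoiding those chosen before. Any two vertices have at least $k$ common neighbors, so we can choose edges $a'b'$ in $N(a,b)$ and $c'd'$ in $N(c,d)$. It suffices to connect these two edges, and we are free to reverse either of them.

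Put $X:=X(a'b',c'd')$ and $Y:=X(c'd',a'b')$. A vertex adjacent to three of $a',b',c',d'$ lies in $X$ or $Y$, and a vertex adjacent to all four lies in both. Hence
\[
|X|+|Y|\ge4(n-k)-2n\ge2k .
\]
If $(X,Y)$ is rich, choose an edge $xy$ with $x\in X$ and $y\in Y$. We may assume $b'y,xc'\in E$, and then $Q:=a'b'xyc'd'$ works.

Otherwise one of the two sets, by symmetry $X$, has fewer than $k-m$ vertices. Then $|Y|>k+m$, so every vertex has more than $m$ neighbors in $Y$. As the pair is not rich, $|X|<m$, and so $|Y|>2k-m$. Choose $x\in N(a',b')$, for instance an end of an edge in that set. Since $|Y\cap N(x)|>k-m$, we can choose an edge $yz$ in $Y\cap N(x)$. We may assume $b'y\in E$, and then $Q:=a'b'xyzc'd'$ works.
\end{proof}

\begin{lem}[Reservoir Lemma]\label{lem:reservoir}
$G$ has a reservoir.
\end{lem}

\begin{proof}
The richness of a pair is witnessed by $m+1$ sets of size $m$: a set of vertices on one side and, for each of these vertices, a set of its neighbors on the other side. Fix such witnesses for every rich test pair, at most $n^6$ sets in all. It suffices to find a set $R$ with $|R|\le\frac n{199}$ that contains more than $120$ vertices of each witness.

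Put each vertex into $R$ independently with probability $\frac1{200}$. For a witness $M$, Markov's inequality gives
\[
\Pr(|M\cap R|\le120)\le2^{120}\,\mathbb E\,2^{-|M\cap R|}=2^{120}\left(1-\tfrac1{400}\right)^m\le2^{120}e^{-m/400}.
\]
So the probability that some witness fails is at most $\exp(6\ln n+84-n/960000)$. This is less than $e^{115+84-208}<\frac1{200}$ at $n=\n$, and it decreases from there on. Also $\Pr(|R|>\frac n{199})\le\frac{199}{200}$, again by Markov's inequality. Hence a suitable $R$ exists.
\end{proof}

\begin{lem}[Path Cover Lemma]\label{lem:cover}
If $|R|\le\frac n{199}$, then $G-R$ contains at most $17$ disjoint square paths, each of order at least four, that together cover at least $\frac{60}{61}n$ vertices.
\end{lem}

\begin{proof}
Given $P_1,\dots,P_i$, put $G_i:=G-R-P_1-\dots-P_i$ and $w_i:=n-|P_1|-\dots-|P_i|$. As long as $i\le16$ and $w_i>\frac n{61}$, let $P_{i+1}$ be an optimal square path of $G_i$.

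By Corollary~\ref{cor:weight}, each vertex of $G_i$ misses at least $\frac13(n-w_i)-i$ vertices of $P_1\cup\dots\cup P_i$, and therefore at most $\frac13w_i+16$ vertices of $G_i$. Since $P_{i+1}$ cannot be extended, every vertex of $G_{i+1}$ is missed by one of the last two vertices of $P_{i+1}$. Thus
\[
w_{i+1}\le\tfrac23w_i+|R|+32 .
\]
It follows that $|P_{i+1}|=w_i-w_{i+1}>\frac n{183}-\frac n{199}-32\ge4$. If the process produces $17$ paths, then
\[
w_{17}\le\left(\tfrac23\right)^{17}n+3|R|+96<0.0161n+96<\tfrac n{61}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nex}]
Take a reservoir $R$ from Lemma~\ref{lem:reservoir} and paths from Lemma~\ref{lem:cover}. Join the paths cyclically by Lemma~\ref{lem:connect}, each time letting $L$ consist of the at most $16\cdot7=112$ vertices of $R$ already used.
\end{proof}

\section{Extremal case}\label{sec:ex}

As in \cite{CDK}, we look for a long even cycle and insert a new vertex into every second edge. The use of ports and Hall's Theorem, and the form of the two bridges in Case~2, also come from that paper. The even cycle in Case~1 is guaranteed by a theorem of Voss and Zuluaga \cite{VZ}, but at our density a standard argument (compare \cite{CDK}) finds it in a few lines.

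\begin{proof}[Proof of Theorem~\ref{thm:ex}]
Put $d:=k-12m$. Since $3d\ge0.985n-2>\frac{60}{61}n$, a square cycle on at least $3d$ vertices will suffice.

\begin{claim}\label{cl:ports}
There is a set $T$ of $2k-12m$ vertices with the following properties.
\begin{enumerate}
\item[\textup{(i)}] Any four vertices of $T$ have at least six common neighbors outside $T$.
\item[\textup{(ii)}] Let $p_1,\dots,p_l$ be $4$-subsets of $T$, called \emph{ports}, such that no vertex is in more than two of them, and let $F$ be a set of at most four vertices. Then there are distinct $x_1,\dots,x_l\notin T\cup F$ with $p_i\subseteq N(x_i)$ for all $i$.
\end{enumerate}
\end{claim}

\begin{proof}
Note that $l\le\frac12|T|=k-6m$ in (ii). Take a pair $(A,B)$ showing that $G$ is extreme. Passing to subsets, assume $|A|=|B|=k-m$. Let
\[
A':=\{a\in A:\|a,B\|<m\},\qquad B':=\{b\in B:\|b,A\|<m\},\qquad U:=V\setminus(A\cup B).
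\]
As the pair is not rich, $|A'|,|B'|>k-2m$. Each vertex of $A'\cup B'$ misses more than $k-2m$ vertices of $A\cup B$, and so at most $2m-1$ vertices of $U$.

If $A'\cap B'=\emptyset$, choose $T\subseteq A'\cup B'$. Since $|U|\ge k+2m$, any four vertices of $T$ have at least $k-6m+4$ common neighbors in $U$. This gives (i), and (ii) follows greedily.

Otherwise, a vertex of $A'\cap B'$ has fewer than $2m$ neighbors in $A\cup B$. So $|A\cup B|<k+2m$ and $|U|>2k-2m$. There are fewer than $2mk$ non-adjacent pairs in $A'\times U$, so fewer than $10m$ vertices of $U$ miss more than $\frac k5$ vertices of $A'$. Choose $T$ among the other vertices of $U$. Any four vertices of $T$ have at least $\frac k5-2m-4\ge4m$ common neighbors in $A'\setminus F$, which gives (i). Each vertex of $A'\setminus F$ is completely joined to all but fewer than $4m$ ports, and $|A'\setminus F|\ge l$. So Hall's condition holds both for families of at most $4m$ ports and for larger families. This gives (ii).
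\end{proof}

Observe that $|T|=k+d$ is even and $\delta(G[T])\ge d$.

\medskip\noindent\textbf{Case 1:} $G[T]$ is $2$-connected. We first find an even cycle of length at least $2d$ in $G[T]$. A longest cycle $D$ has $|D|\ge2d$ by Theorem~\ref{thm:Dirac}, so suppose $|D|$ is odd. Then there is a vertex $v\in T\setminus V(D)$. No two vertices of $I:=N(v)\cap V(D)$ are consecutive on $D$. Let $I^+$ and $I^{++}$ be the shifts of $I$ by one and two places along $D$.

If $v$ had a neighbor $v'\in T\setminus V(D)$, then the maximality of $D$ would make $I^+$, $I^{++}$ and $N(v')\cap V(D)$ pairwise disjoint. This would give $3(|D|-k)\le|D|$, which is false as $2d>\frac32k$. Hence $|I|\ge d$. The vertices of $I$ cut $D$ into at least $d$ paths with at least two edges each, and one of these paths has odd length. Replacing its interior by $v$ gives the required even cycle.

Write this cycle as $t_1\dots t_{2l}$, where $l\ge d$. Apply Claim~\ref{cl:ports}(ii) to the ports $p_i:=\{t_{2i-1},t_{2i},t_{2i+1},t_{2i+2}\}$, with indices modulo $2l$. Then
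\[
t_1t_2x_1t_3t_4x_2\dots t_{2l-1}t_{2l}x_l
\]
is a square cycle on $3l\ge3d$ vertices.

\medskip\noindent\textbf{Case 2:} $G[T]$ is not $2$-connected. After deleting at most one vertex, $T$ splits into nonempty sets $Y,Z$ with no edges between them. Both $G[Y]$ and $G[Z]$ have order at most $k$ and minimum degree at least $d-1$. We connect them by two \emph{bridges}.

Choose disjoint edges $y_1y_1',y_2y_2'$ in $Y$ and $z_1z_1',z_2z_2'$ in $Z$. For $i=1,2$, let $S_i$ be a set of six common neighbors of $y_i,y_i',z_i,z_i'$ outside $T$. Each of $y_i,z_i$ misses both $y_i$ and $z_i$. So for every $s\in S_i$, the vertices $s,y_i,z_i$ have at least $n-(3k-2)\ge2$ common neighbors; let $M_i(s)$ consist of two of them.

Of the $36$ pairs $(s_1,s_2)\in S_1\times S_2$, at most $6+12+12$ satisfy $s_1=s_2$, $s_1\in M_2(s_2)$ or $s_2\in M_1(s_1)$. Fix any other pair, and choose distinct $v_1\in M_1(s_1)$ and $v_2\in M_2(s_2)$. The four vertices of $F:=\{s_1,v_1,s_2,v_2\}$ are distinct. None of them is in $Y\cup Z$, since each has neighbors in both $Y$ and $Z$.

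The vertex $v_i$ has at least $d-1$ neighbors in $Y\cup Z$. Suppose that at least half of these are in $Y$. As $y_i$ misses at most $12m+1$ vertices of $Y$, we can re-choose $y_i'$ in $N(y_i,v_i)\cap Y$, distinct from the other chosen vertices. Then $y_i'y_i\,v_is_i\,z_iz_i'$ is a square path. If instead most of these neighbors are in $Z$, re-choose $z_i'$ in the same way, so that $y_i'y_i\,s_iv_i\,z_iz_i'$ is a square path. This is the $i$th bridge.

Apply Theorem~\ref{thm:Ore} to $G[Y]-y_1-y_2$, after also deleting one unchosen vertex if $|Y|$ is odd. This yields a path $y_2y_2'\dots y_1'y_1$ in $G[Y]$ of even order at least $|Y|-1$. Likewise $G[Z]$ has a path $z_1z_1'\dots z_2'z_2$ of even order at least $|Z|-1$. List the vertices of these two paths in order as $t_1\dots t_{2l}$, where $2l\ge|T|-3\ge2d$.

Among the $l$ cyclic gaps $t_{2i},t_{2i+1}$ are $y_1,z_1$ and $z_2,y_2$. Fill these two with the middle vertices of the bridges. Fill every other gap as in Case~1, using Claim~\ref{cl:ports}(ii) to avoid $F$. The result is a square cycle on $3l+2>3d$ vertices.
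\end{proof}

\section{Conclusion}

This proves the theorem of Ch\^au, DeBiasio and Kierstead, with the same bound, without the hamiltonian square path theorem or Theorem~\ref{thm:FK}. The proof of the Completion Lemma works for graphs of every order. The full strength of $n\ge\n$ is used only in the union bound of Lemma~\ref{lem:reservoir}; the other estimates need much less. A way to make the $17$ connections without a random reservoir would therefore lower the bound considerably. Our argument does not settle P\'osa's Conjecture for small graphs.

\end{document}
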